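# System-time entanglement of a time series grows with its spread

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the history state description of a time series, each value is encoded in a coherent state and the system-time entanglement serves as an indicator of volatility. We prove that this indicator does increase with the spread of the data: if no gap between the sorted values shrinks and some gap grows, then the von Neumann entropy and all Rényi entropies of positive order increase strictly. The proof maps the overlap matrix onto a hard-core gas of Brownian loops. For an encoding in two-mode squeezed states we obtain more, since every contraction of the data orders the entanglement spectra by majorization. We also sharpen the known criterion for a universal entropy increase when a state is added to a history of $N$ steps. Orthogonality can be replaced by a squared projection of at most $1/N^2$ onto the earlier states, and this constant is optimal. For a record price, universal increase sets in at a threshold distance whose worst-case value is of order $\sqrt N$ widths.

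## I. Introduction

The history state formalism describes a whole evolution by one joint state of a system and a quantum clock [1]. The entanglement between the two counts the distinguishable states visited [2]. Lomoc, Canosa, Boette and Rossignoli [3] applied this idea to time series through a coherent state embedding. They proposed the system-time entanglement as a volatility indicator, and used majorization to classify the steps of a history into three regimes.

Two points were left without a general proof in [3]. First, the link between entanglement and variability was supported by market data and by limiting cases, such as a very large width $\sigma$. Second, the sufficient condition for a universal entropy increase (Lemma 1 of [3]) requires a new state orthogonal to all earlier ones, which never happens for coherent states.

The first point is delicate. Jozsa and Schlienz [4] showed that lowering all overlaps in an ensemble can lower its entropy. In machine learning the exponential of the same entropy is called the Vendi score [5], and it is known to violate monotonicity in the pairwise distances [6]. This happens even for Gaussian overlaps and three points in a plane [7]. The positive results known to us are of a different kind. A uniform rescaling of the data gives majorization, by the Schur product theorem of [8]. Rényi entropies of integer order $q\ge2$ are evidently monotone in positive overlaps. The classical entropy of data blurred by Gaussian noise decreases under contractions [9], but that quantity is not a function of the entanglement spectrum.

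The aim of this work is to settle both points for scalar series. We show that the obstruction of [4,7] disappears when the gaps between real values are widened independently of one another. We also replace the orthogonality condition by an optimal quantitative one.

Section II A fixes the notation. The ordering of entropies is presented in II B, the ordering of spectra in II C, and the criterion for universal increase in II D. Section III applies the results to price series, and IV contains the conclusions. All proofs of the theorems are given in Apps. A–D.

## II. Formalism

### A. History state and evolution regimes

A series $p=(p_1,\dots,p_N)$ encoded in normalized states $|\psi_n\rangle$ has the history state and reduced state

$$|\Psi\rangle=\frac1{\sqrt N}\sum_n|\psi_n\rangle\otimes|n\rangle,\qquad \rho(p)=\frac1N\sum_n|\psi_n\rangle\langle\psi_n| .$$

The entanglement spectrum is that of $K/N$, where $K_{nm}=\langle\psi_n|\psi_m\rangle$. In the coherent embedding of [3], $|\psi_n\rangle=|x_n\rangle$ is the coherent state of real amplitude $x_n=p_n/\sigma$, so that

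$$K_{nm}=e^{-(x_n-x_m)^2/2}.\tag{1}$$

The Rényi entanglement entropies are $E_q(p)=\frac1{1-q}\ln{\rm Tr}\,\rho(p)^q$. The limit $E_1$ is the von Neumann entropy, and $E_\infty$ is minus the logarithm of the largest eigenvalue.

Let $\Sigma_\ell(A)$ be the sum of the $\ell$ largest eigenvalues of $A$. We write $\rho\prec\rho'$ if $\Sigma_\ell(\rho)\le\Sigma_\ell(\rho')$ for all $\ell$. In that case every Schur-concave entropy is at least as large for $\rho$. Moreover, the first history state can be converted into the second by local operations and classical communication (LOCC) [10]. Following [3], a step of a growing history is in *regime I* (universal increase) if $\rho^{(N+1)}\prec\rho^{(N)}$.

### B. Entanglement entropies as measures of spread

Denote the sorted values by $p_{(1)}\le\dots\le p_{(N)}$. We say that $p$ is *at least as dispersed* as $\tilde p$ if

$$p_{(i+1)}-p_{(i)}\ \ge\ \tilde p_{(i+1)}-\tilde p_{(i)},\qquad i=1,\dots,N-1.\tag{2}$$

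This is the dispersive order of Bickel and Lehmann [11], a standard way of comparing spreads in statistics. Series of different lengths are compared by repeating all entries up to a common length, which does not change $\rho$.

**Theorem 1.** *In the coherent embedding, Eq. (2) implies*

$$E_q(p)\ge E_q(\tilde p)\qquad\text{for all } 0<q\le\infty \text{ and all }\sigma>0 .$$

*All these inequalities are strict unless all the inequalities (2) are equalities.*

The proof (App. A) starts from the Karlin–McGregor formula [12], which expresses each principal minor of (1) as the probability that certain Brownian loops do not meet. The minors therefore grow with the gaps. Combined with the known monotonicity of entropies in the elementary symmetric polynomials of the spectrum [13,14], this reaches the orders $q\le2$. For higher orders we treat the loops as a repulsive gas and adapt the alternating bounds of Lieb and Penrose for the fugacity series [15].

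Since Theorem 1 covers all orders, it has an operational consequence.

**Corollary 1.** *If (2) holds and $\tilde p$ takes fewer distinct values than $p$, then the history state of $p$ can be converted exactly into that of $\tilde p$ by LOCC with an entangled catalyst.*

Indeed, Turgut's theorem [16] gives the following criterion for two distinct spectra, the initial one having no zero entry. Catalytic conversion is possible if and only if the initial spectrum has strictly larger von Neumann entropy, strictly larger power means of all orders $\nu<1$, and strictly smaller power means of all orders $\nu>1$. Here the rank of $\rho$ is the number of distinct values. The final spectrum thus contains a zero, and its power means of order $\nu\le0$ vanish. Theorem 1 supplies the remaining conditions.

### C. Majorization of entanglement spectra

For changes of the extreme values, the coherent embedding gives full majorization (App. B).

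**Theorem 2.** *In the coherent embedding, let $p'$ be obtained from $p$ by raising some or all of its maximal entries to a common larger value. Then $\rho(p')\prec\rho(p)$. The same holds when minimal entries are lowered.*

A different Gaussian-state encoding gives majorization for every contraction. Let $r_n=p_n/\sigma$ be the parameter of a two-mode squeezed vacuum,

$$|\psi_n\rangle=\frac1{\cosh r_n}\sum_{k\ge0}\tanh^k r_n\,|k,k\rangle,\qquad K_{nm}=\frac1{\cosh(r_n-r_m)} .\tag{3}$$

This overlap agrees with (1) to second order in the difference of the values.

**Theorem 3.** *In the squeezed embedding (3), if $|\tilde p_n-\tilde p_m|\le|p_n-p_m|$ for all $n,m$, then $\rho(p)\prec\rho(\tilde p)$.*

The map $p_n\mapsto\tilde p_n$ need not preserve the order of the values. Thus, for these states, making every pair at least as distinguishable cannot lower any entanglement entropy, and the phenomenon of [4] is entirely absent. The proof (App. C) lifts the contraction to a continuous motion in the hyperbolic plane. Lifting to a higher dimension is a device used by Bezdek and Connelly [17] for the Kneser–Poulsen problem.

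### D. Optimal criterion for universal entropy increase

The next result holds for arbitrary pure states. Its case $\varepsilon=0$ is Lemma 1 of [3].

**Theorem 4.** *Let $\varepsilon$ be the squared norm of the projection of a new state $|\psi\rangle$ onto the span of the $N$ earlier states. If $\varepsilon\le1/N^2$, the step is in regime I. For every $N\ge2$, the constant $1/N^2$ cannot be increased.*

For coherent states this can be turned into a condition on the data.

**Theorem 5.** *In the coherent embedding, append the value $\max_n p_n+d\sigma$, $d\ge0$, to a series of length $N$. There is a threshold $d_*(p)$ such that the step is in regime I if and only if $d\ge d_*(p)$. It satisfies*

$$d_*(p)\le\sqrt N+\sqrt{2\ln N}.\tag{4}$$

*For $N\ge4$ and $m=\lfloor N/4\rfloor$, the supremum over series of length $N$ satisfies*

$$\sup_p d_*(p)\ \ge\ \sqrt{\frac{m(N-2m)}{N+m}}\ \sim\ \sqrt{N/10}.\tag{5}$$

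Both theorems are proved in App. D. By (5), no fixed number of widths guarantees regime I for all histories. A new state can have overlaps as small as $e^{-N/20+O(1)}$ with every earlier state and still fail to produce it. The continuity argument that extends Lemma 1 in [3] is therefore far from uniform in $N$.

## III. Application to financial time series

The statements below apply equally to prices and to their logarithms.

### A. Comparison of windows

In [3] the entropies of weekly and monthly histories are used to rank periods by volatility. Suppose that two windows are comparable in the sense of (2). Theorem 1 then shows that their ranking is the same for every order $q$ and every width $\sigma$. In the squeezed embedding it is the same for every Schur-concave entropy, by Theorem 3.

Capping outliers at a fixed level amounts to lowering the maximal entries repeatedly. By Theorem 2, it cannot raise any entanglement entropy in the coherent embedding either.

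### B. Trends and record prices

The steady entropy growth found in [3] during an upward trend has an exact counterpart.

**Corollary 2.** *Suppose that the increments $g_n=p_{n+1}-p_n$ satisfy $0\le g_1\le g_2\le\cdots$, as in linear or exponential growth. In the coherent embedding, every $E_q$ is then nondecreasing in $N$. In the squeezed embedding, every step is in regime I.*

To see this, let $p^{[j]}$ be $(p_1,\dots,p_{N+1})$ with the $j$th entry deleted. Then

$$\rho^{(N+1)}=\frac1{N+1}\sum_j\rho(p^{[j]}).$$

The $i$th gap of $p^{[j]}$ is $g_i$, $g_i+g_{i+1}$ or $g_{i+1}$. Hence each $p^{[j]}$ is at least as dispersed as $(p_1,\dots,p_N)$. Now apply Theorem 1 or Theorem 3. The inequalities survive the average because $\Sigma_\ell$ and ${\rm Tr}\,\rho^q$ for $q>1$ are convex in $\rho$, while the von Neumann entropy and ${\rm Tr}\,\rho^q$ for $q<1$ are concave.

For an isolated record, Theorem 5 needs no assumption on the past. For instance, after $N=20$ trading days, a price at least $7\sigma$ above the previous maximum always produces regime I.

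## IV. Conclusions

For scalar time series, system-time entanglement is monotone in the spread of the data. In the coherent embedding this holds for all Rényi entropies under the dispersive order. In the squeezed embedding it holds in the sense of majorization under all contractions. The orthogonality criterion for universal entropy increase has been replaced by an optimal one, and the worst-case threshold for record values has been determined up to a constant factor.

We have not proved that (2) implies full majorization in the coherent embedding. Theorem 2 covers changes of the extreme values, and the general case remains open. So do the extension of Theorem 1 to contractions that reorder the data, and the exact constant between (4) and (5).

## Appendix A: Brownian loops and proof of Theorem 1

We use the Karlin–McGregor formula [12]. For $x_1<\dots<x_k$ and $y_1<\dots<y_k$,

$$\det\big[e^{-(x_a-y_b)^2/2}\big]=\prod_a e^{-(x_a-y_a)^2/2}\ \Pr(\text{no two bridges meet}).\tag{A1}$$

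Here the $a$th path is a standard Brownian bridge from $x_a$ at time $0$ to $y_a$ at time $1$, and the paths are independent. In particular, all these determinants are positive.

Sort both series, and let $K,\tilde K$ be their overlap matrices. If all gaps coincide, then $K=\tilde K$. Assume that they do not. Then $0<K_{ij}\le\tilde K_{ij}$, with strict inequality somewhere, so

$${\rm Tr}\,K^k<{\rm Tr}\,\tilde K^k,\qquad k=2,3,\dots\tag{A2}$$

By the Perron–Frobenius theorem, the largest eigenvalue of $K$ is also strictly smaller than that of $\tilde K$. This settles integer $q\ge2$ and $q=\infty$.

*The loop gas.* Let $\gamma=(i,b)$ consist of an index $i\le N$ and a continuous path $b$ on $[0,1]$ with $b(0)=b(1)=0$. Let $\mu$ be the product of counting measure and the Brownian bridge law, so that $\mu$ has total mass $N$.

For $\gamma=(i,b)$ and $\gamma'=(j,b')$, set $W(\gamma,\gamma')=1$ if the loops $x_i+b$ and $x_j+b'$ never meet, and $W=0$ otherwise. Define $\tilde W$ in the same way from $\tilde x$. Both vanish when $i=j$. For $i<j$, $\tilde W=1$ means that $b-b'<\tilde x_j-\tilde x_i$ at all times. Hence (2) gives $W\ge\tilde W$.

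Put $W_\theta=\tilde W+\theta(W-\tilde W)$ for $0\le\theta\le1$. For $z\ge0$ and a measurable function $h(\gamma)$ with values in $[0,1]$, define

$$Z_\theta[h]=\sum_{k\ge0}\frac{z^k}{k!}\int\prod_{a=1}^k h(\gamma_a)\prod_{a<a'}W_\theta(\gamma_a,\gamma_{a'})\,d\mu^k .$$

The terms with $k>N$ vanish. By (A1) with $y=x$, the principal minor $\det K_I$ is the probability that the loops with indices in $I$ are disjoint. Both quantities are zero if two of the values coincide. Therefore

$$Z_1[1]=\det(1+zK),\qquad Z_0[1]=\det(1+z\tilde K).$$

*Alternating bounds.* The ratio $R_\theta[h]=Z_\theta[h]/Z_\theta[1]$ lies in $(0,1]$. Differentiate $Z_\theta[h_s]$ along $h_s=h+s(1-h)$ and integrate over $0\le s\le1$. This gives $R_\theta=1-z\,\mathcal T_\theta R_\theta$, where

$$(\mathcal T_\theta F)[h]=\int_0^1 ds\int d\mu(\gamma)\,\big(1-h(\gamma)\big)\,F\big[h_s\,W_\theta(\gamma,\cdot)\big].$$

The operator $\mathcal T_\theta$ is independent of $z$, preserves positivity, and has norm at most $N$. Iterating $n$ times,

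$$R_\theta=\sum_{k<n}(-z)^k\,\mathcal T_\theta^k1+(-z)^n\,\mathcal T_\theta^nR_\theta,\qquad 0\le\mathcal T_\theta^nR_\theta\le N^n.\tag{A3}$$

Differentiating instead in $\theta$ gives

$$\partial_\theta\ln Z_\theta[1]=\frac{z^2}2\iint(W-\tilde W)(\gamma,\gamma')\,R_\theta\big[W_\theta(\gamma,\cdot)W_\theta(\gamma',\cdot)\big]\,d\mu\,d\mu .$$

Insert (A3), use $W\ge\tilde W$, and integrate over $\theta$. For every $n\ge0$ we obtain

$$\Delta(z):=\ln\frac{\det(1+zK)}{\det(1+z\tilde K)}=P_n(z)+(-1)^nz^{n+2}G_n(z).\tag{A4}$$

Here $P_n$ is a polynomial of degree at most $n+1$, with $P_0=0$, and $G_n$ is bounded and nonnegative on $z>0$. Consequently $P_n$ is the Taylor polynomial of $\Delta$ of order $n+1$. By (A2),

$$G_n(0^+)=\frac{{\rm Tr}\,\tilde K^{n+2}-{\rm Tr}\,K^{n+2}}{n+2}>0 .$$

*From (A4) to the entropies.* For integer $M\ge0$ let

$$L_M(y)=\int_0^y\frac{s^M\,ds}{1+s}=(-1)^M\Big[\ln(1+y)-\sum_{k=1}^M\frac{(-1)^{k-1}y^k}{k}\Big].$$

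For $M<q<M+1$, a change of variable gives

$$\int_0^\infty L_M(z\lambda)\,z^{-q-1}dz=C_q\lambda^q,\qquad 0<C_q<\infty.\tag{A5}$$

For $M=0$, Eq. (A4) reads ${\rm Tr}\,L_0(zK)-{\rm Tr}\,L_0(z\tilde K)=z^2G_0(z)$. Thus ${\rm Tr}\,K^q>{\rm Tr}\,\tilde K^q$ for $0<q<1$.

For $M\ge1$, Eq. (A4) with $n=M-1$ reads

$${\rm Tr}\,L_M(zK)-{\rm Tr}\,L_M(z\tilde K)=-z^{M+1}G_{M-1}(z).$$

Thus ${\rm Tr}\,K^q<{\rm Tr}\,\tilde K^q$ for every noninteger $q>1$.

Finally, $\int_0^\infty[\ln(1+z\lambda)-\lambda\ln(1+z)]\,z^{-2}dz=-\lambda\ln\lambda$. Both traces equal $N$, so

$$E_1(p)-E_1(\tilde p)=\frac1N\int_0^\infty G_0(z)\,dz>0.\qquad\square$$

## Appendix B: Proof of Theorem 2

Group equal values and write $A=N\rho=\sum_{i=1}^nw_i|x_i\rangle\langle x_i|$, with $x_1<\dots<x_n$ and $w_i>0$. By continuity, it suffices to show that $\partial\Sigma_\ell(A)/\partial x_n\le0$ for $\ell<n$. Lowering minimal entries then follows by reflection.

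By (A1), all minors of the matrix $(\sqrt{w_iw_j}\,K_{ij})$ are positive. Let $\lambda_a$ and $v_a$ be its eigenvalues, in decreasing order, and its normalized eigenvectors. Following Gantmacher and Krein [18], apply the Perron–Frobenius theorem to its $\ell$th compound matrix. This shows that $\lambda_\ell>\lambda_{\ell+1}$. It also shows that the minors $\det[v_a(i)]_{i\in I,\,a\le\ell}$ have a common sign, where $I$ runs over the increasing $\ell$-tuples of indices.

The eigenvectors of $A$ are $\lambda_a^{-1/2}\sum_i\sqrt{w_i}\,v_a(i)|x_i\rangle$. Up to sign, the exterior product of the first $\ell$ of them is therefore

$$\omega=\sum_Ic_I\,|x_{i_1}\rangle\wedge\dots\wedge|x_{i_\ell}\rangle,\qquad c_I>0 .$$

Let $\Pi$ project onto these $\ell$ eigenvectors. Then

$$F(y):=1-\langle y|\Pi|y\rangle=\big\|\omega\wedge|y\rangle\big\|^2=\sum_{I,J}c_Ic_J\det K(x_I,y;\,x_J,y),$$

where $K(\,\cdot\,;\,\cdot\,)$ is the Gaussian overlap matrix with the indicated row and column points.

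For $y>x_n$, apply (A1) to each determinant. The prefactor does not depend on $y$. The last bridge goes from $y$ to $y$, and raising it can only increase the probability that it stays above the others. Hence $F$ is nondecreasing on $[x_n,\infty)$. First-order perturbation theory now gives $\partial\Sigma_\ell(A)/\partial x_n=-w_nF'(x_n)\le0$. $\square$

## Appendix C: Hyperbolic motions and proof of Theorem 3

*Continuous motions.* For complex $|\zeta|<1$ define $|\zeta\rangle=\sqrt{1-|\zeta|^2}\sum_k\zeta^k|k,k\rangle$. Cauchy's determinant gives the principal minors of the overlap matrix of such states:

$$\det K_I=\prod_{i<j\in I}\Big|\frac{\zeta_i-\zeta_j}{1-\bar\zeta_i\zeta_j}\Big|^2=\prod_{i<j\in I}\tanh^2\frac{D_{ij}}2 .\tag{C1}$$

Here $D_{ij}$ is the distance in the Poincaré disk of curvature $-1$. The spectrum therefore depends only on these distances. The states (3) lie on a geodesic, with arclength coordinate $\xi=2r$.

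Let the points move smoothly with a parameter $t$, with every $D_{ij}$ nondecreasing. Suppose that in the open parameter interval each $D_{ij}$ is either everywhere positive or identically zero. Set $c_{ij}=\partial_t\ln\tanh^2(D_{ij}/2)\ge0$ in the first case, and $c_{ij}=0$ in the second. For $\chi(u)=\det(u-K)$, Eq. (C1) gives

$$\partial_t\chi=\sum_{i<j}c_{ij}\sum_{I\ni i,j}(-1)^{|I|}u^{N-|I|}\det K_I .$$

The inner sum is $\partial_{w_i}\partial_{w_j}\det(u-{\rm diag}(w)K)$ at $w=(1,\dots,1)$. It equals $\chi(u)$ times the $\{i,j\}$ principal minor of $K(u-K)^{-1}$. Expand this minor in orthonormal eigenvectors $v_a$ of $K$ by the Cauchy–Binet formula:

$$\partial_t\ln\chi=\sum_{a<b}\frac{M_{ab}}{(u-\lambda_a)(u-\lambda_b)},$$

$$M_{ab}=\lambda_a\lambda_b\sum_{i<j}c_{ij}\,\big|v_a(i)v_b(j)-v_a(j)v_b(i)\big|^2\ge0 .$$

On the other hand, $\partial_t\ln\chi=-{\rm Tr}[\dot K(u-K)^{-1}]$. For a polynomial $f$, multiply both expressions by $f'(u)$ and integrate around the spectrum:

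$$\frac d{dt}{\rm Tr}f(K)=-\sum_{a<b}M_{ab}\,\frac{f'(\lambda_a)-f'(\lambda_b)}{\lambda_a-\lambda_b}.$$

The quotient means $f''(\lambda_a)$ when the two eigenvalues coincide. The right side is nonpositive if $f$ is convex on $[0,N]$. Bernstein polynomials approximate any continuous convex function uniformly by convex polynomials, so ${\rm Tr}f(K)$ is nonincreasing for all such functions. This is equivalent to $K(t')\prec K(t)$ for $t'>t$.

*A single crimp.* For $s>0$, define the map

$$Z(\xi)=\begin{cases}\xi,&\xi\le c,\\ 2c-\xi,&c\le\xi\le c+s,\\ \xi-2s,&\xi\ge c+s.\end{cases}$$

We realize it by a motion of the kind just described, run backwards. Keep the middle segment fixed, and turn the two outer rays about their hinges by an angle $\theta$, toward opposite sides. The angle $\theta=0$ gives the original distances, and $\theta=\pi$ gives those after $Z$.

Distances within each piece are constant. For points on adjacent pieces, at distances $a$ and $b$ from their common hinge,

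$$\cosh D=\cosh a\cosh b+\sinh a\sinh b\cos\theta .$$

Now take points on the two rays, at distances $a$ and $b$ from their respective hinges. In the hyperboloid model, the first point is

$$(\cosh a,\ -\sinh a\cos\theta,\ -\sinh a\sin\theta).$$

The second is the image of $(\cosh b,\ \sinh b\cos\theta,\ \sinh b\sin\theta)$ under a boost of rapidity $s$ along the first spatial axis. With $C=\cos\theta$, their Lorentz product is

$$\cosh D=\cosh a\cosh b\cosh s+C\sinh(a+b)\sinh s+\sinh a\sinh b\,\big[1+C^2(\cosh s-1)\big].$$

Its derivative in $C$ is

$$\sinh(a+b)\sinh s+2C\sinh a\sinh b\,(\cosh s-1).$$

This is nonnegative for $|C|\le1$, because $\sinh(a+b)\ge2\sinh a\sinh b$ and $\sinh s\ge\cosh s-1$.

All distances are thus nonincreasing in $\theta$. Each $\cosh D$ is analytic in $\theta$, so a distance that vanishes at an interior angle vanishes identically. The first part of the proof applies, and gives $\rho(\xi)\prec\rho(Z\xi)$.

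*Arbitrary contractions.* The assignment $\xi_n\mapsto\tilde\xi_n$ extends to a continuous piecewise linear map $\phi$ of the line with slopes $\pm1$. At most one breakpoint is needed in each gap. By adding a breakpoint beyond all the data if necessary, we make their number even.

We remove breakpoints in pairs, as in one-dimensional map folding [19]. Choose consecutive breakpoints $c$ and $c+s$ with $s$ minimal. There is then no other breakpoint in $(c-s,c+2s)$. Define

$$\phi_1(\xi)=\phi(\xi)\quad(\xi\le c),\qquad \phi_1(\xi)=\phi(\xi+2s)\quad(\xi\ge c-s).$$

The two definitions agree on $[c-s,c]$. We have $\phi=\phi_1\circ Z$, and $\phi_1$ has two fewer breakpoints than $\phi$. By induction, $\phi$ is a composition of crimps followed by an isometry. Transitivity of majorization completes the proof. $\square$

## Appendix D: Adding a state to the history

*Proof of Theorem 4.* The case $N=1$ is trivial, so let $N\ge2$. Put $A=N\rho^{(N)}$, fix $\ell\le N$, and let $\lambda$ be the $\ell$th largest eigenvalue of $A$. We must show that

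$$\Sigma_\ell(A+|\psi\rangle\langle\psi|)-\Sigma_\ell(A)\le\Sigma_\ell(A)/N .$$

Let $|e\rangle$ be the normalized component of $|\psi\rangle$ orthogonal to the earlier states, and write

$$A+|\psi\rangle\langle\psi|=\big(A+\lambda|e\rangle\langle e|\big)+\big(|\psi\rangle\langle\psi|-\lambda|e\rangle\langle e|\big).$$

The first bracket has the same $\Sigma_\ell$ as $A$. The second acts on a plane, where its trace is $1-\lambda$ and its determinant is $-\lambda\varepsilon$. Its only possible positive eigenvalue is the larger root $\delta$ of

$$y(y-1+\lambda)=\lambda\varepsilon .$$

By Ky Fan's inequality $\Sigma_\ell(X+Y)\le\Sigma_\ell(X)+\Sigma_\ell(Y)$, it suffices to prove $\delta\le\Sigma_\ell(A)/N$.

If $\lambda\ge1$, set $y_0=1/N$. If $\lambda<1$, set $y_0=1-\lambda+\lambda/N$. We have $\Sigma_\ell(A)\ge\lambda$ and $\Sigma_\ell(A)\ge N-(N-1)\lambda$, so $y_0\le\Sigma_\ell(A)/N$ in both cases. Also, in both cases $y_0\ge1/N$ and $y_0-1+\lambda\ge\lambda/N$. Hence

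$$y_0(y_0-1+\lambda)\ge\lambda/N^2\ge\lambda\varepsilon,$$

which implies $\delta\le y_0$.

For optimality, take $N$ orthonormal states, and a new state that has overlap $\sqrt\varepsilon$ with one of them and is orthogonal to the rest. The largest eigenvalue of $\rho$ changes from $1/N$ to $(1+\sqrt\varepsilon)/(N+1)$. It increases whenever $\varepsilon>1/N^2$. $\square$

*Proof of Theorem 5.* By Theorem 2 and continuity, the set of $d\ge0$ giving regime I is a closed half-line, provided that it is nonempty. Nonemptiness follows from the upper bound below.

Translate the data so that their maximum is $0$ and the new amplitude is $d>0$. For a finite set $S$, let $v(S)$ be the squared distance from $|d\rangle$ to the span of the states $|z\rangle$, $z\in S$.

If $n$ distinct points shrink proportionally to $0$, divided differences show that their span converges to that of the first $n$ Fock states. Thus

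$$v(S)\to\Pr(X\ge n),\tag{D1}$$

where $X$ is a Poisson variable of mean $d^2$.

*Upper bound.* We first show that moving one point toward $d$ cannot increase $v$. Let $S$ be the set of the other points and $\Pi_S$ the projector onto their span. Put

$$\kappa(y,y')=\langle y|(1-\Pi_S)|y'\rangle,\qquad\text{so that}\qquad v(S\cup\{z\})=\kappa(d,d)-\frac{\kappa(z,d)^2}{\kappa(z,z)} .$$

By Sylvester's identity, each minor of $\kappa$ is the corresponding minor of $K$ bordered by $S$, divided by $\det K_S$. Sorting an argument $y\notin S$ into $S$ produces the sign $\eta(y)=(-1)^{\#\{z\in S:\,z>y\}}$. By (A1), the kernel $\eta(y)\eta(y')\kappa(y,y')$ therefore has positive entries and positive ordered $2\times2$ minors.

For $z<z'<d$ outside $S$, the minor with rows $z,z'$ and columns $z',d$ yields

$$|\kappa(z,d)|\,\kappa(z',z')\le|\kappa(z,z')|\,|\kappa(z',d)| .$$

Together with $\kappa(z,z')^2\le\kappa(z,z)\kappa(z',z')$, this gives $v(S\cup\{z'\})\le v(S\cup\{z\})$.

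Now shrink the $n\le N$ distinct values of the history toward $0$, moving one at a time from the top down. Equation (D1) gives $\varepsilon\le\Pr(X<N)$. For $d\ge\sqrt N$, the Chernoff bound and $\ln y\le y-1$ give

$$\Pr(X<N)\le e^{-d^2}\,(e\,d^2/N)^N\le e^{-(d-\sqrt N)^2}.$$

This is at most $1/N^2$ when $d\ge\sqrt N+\sqrt{2\ln N}$. Theorem 4 then proves (4).

*Lower bound.* Let $n=N-2m$, and fix $d$ with $0<d^2<nm/(N+m)$. Take a cluster $S$ of $n$ distinct points with maximum $0$. Let $u$ and $u'$ be the smallest eigenvalues of $K_S$ and $K_{S\cup\{d\}}$, respectively.

By block inversion, the $S\times S$ block of $K_{S\cup\{d\}}^{-1}$ is $K_S^{-1}$ plus a positive semidefinite matrix of rank one. The trace of that rank-one matrix is consequently at most $1/u'$. By Cramer's rule,

$$\frac{(K_{S\cup\{d\}}^{-1})_{zz}}{(K_S^{-1})_{zz}}=\frac{v(S\setminus\{z\})}{v(S)},\qquad z\in S .$$

Let the cluster shrink to $0$. Using (D1) and ${\rm Tr}\,K_S^{-1}\ge1/u$, we obtain

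$$\limsup\frac{u'}u\le\frac{\Pr(X\ge n)}{\Pr(X=n-1)}\le\sum_{j\ge1}\Big(\frac{d^2}n\Big)^j=\frac{d^2}{n-d^2}<\frac mN .$$

Fix a cluster for which $u'<mu/N$. Complete the history with $m$ pairs of points to its left, each pair having overlap $1-u$ and hence eigenvalues $u$ and $2-u$. Send the pairs infinitely far from one another and from the cluster.

In this limit, the $m$ smallest eigenvalues of the old overlap matrix sum to $mu$. The $m+1$ smallest eigenvalues of the new one sum to at most $mu+u'$. The majorization inequality with $\ell=N-m$ would require

$$\frac{mu+u'}{N+1}\ge\frac{mu}N,$$

contrary to $u'<mu/N$. The violation is strict, so it persists at large finite separations. This history has $d_*>d$, which proves (5). $\square$
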